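\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*), ref=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Virtual degrees of freedom and the stabilization of all linearly controllable mechanical systems by controlled Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the matching conditions of the method of controlled Lagrangians can be solved for every linearly controllable mechanical system, whatever its degree of underactuation $s$, once the controller may carry $s(s+1)/2$ virtual degrees of freedom. The closed-loop system has a Lagrangian of the form kinetic minus potential energy, with a positive-definite metric, a quadratic gyroscopic force and a linear damping force. Its equilibrium is exponentially stable. If the kinetic energy need not be quadratic in the velocities, a static feedback suffices. Energy shaping therefore achieves local exponential stabilization whenever any $C^1$ feedback does. The results hold for smooth and for analytic systems. An example shows that the gyroscopic force cannot be omitted.
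\end{abstract}

\section{Introduction}

A natural way to stabilize an equilibrium of a mechanical system is to choose a feedback which turns it into another mechanical system, whose energy has a minimum at that equilibrium, and then to add friction. This is the method of controlled Lagrangians of Bloch, Leonard and Marsden \cite{BLM}. In its standard form the new system may be subject to a gyroscopic force, and the method is then equivalent to interconnection and damping assignment passivity-based control (IDA-PBC) \cite{CBLMW,OSGB}. The new kinetic and potential energy have to satisfy a system of nonlinear partial differential equations, the matching conditions. The basic question of the subject is for which systems these equations have a positive-definite solution.

The difficulty grows quickly with the degree of underactuation $s$. After the gyroscopic force has been eliminated there remain $s$ equations for the potential and $s(s+1)(s+2)/6$ for the metric \cite{Chang14}. Chang \cite{Chang10,Chang14} has settled the question for linear systems and for $s=1$ (see also \cite{Gh}). For $s=2$ and at least four degrees of freedom, Ng, Chang and Labahn \cite{NCL} have given sufficient conditions. Beyond that, the results we know of concern special classes of systems, and recent work still regards the matching conditions as the main obstacle \cite{HN,Wu}. Farr\'e Puiggal\'i and Mestdag \cite{FM} have proposed to drop any ansatz for the new Lagrangian and to use the inverse problem of the calculus of variations instead. They carry this out, by means of Douglas' classification \cite{Douglas}, for two degrees of freedom and a cyclic variable. They ask what can be done in higher dimensions, without symmetry, and with forces in the closed-loop equations.

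In this paper we consider an arbitrary Lagrangian $\mathcal L=\frac12 a_{ij}(q)\dot q^i\dot q^j-\mathcal V(q)$ on an open set $Q\subset\R^n$, with $(a_{ij})$ positive-definite, and control forces $\sum u_b\theta^b$ along $m<n$ independent one-forms $\theta^b$. We put $s=n-m$. In normal form the equations of motion are
\begin{equation}\label{sys}
\ddot q=f(q,\dot q)+Y(q)u,
\end{equation}
where $Y$ is an $n\times m$ matrix of rank $m$, and $f$ is the sum of a function of $q$ and a quadratic form in $\dot q$. We assume that the origin is an equilibrium, $f(0,0)=0$. The linearization there is
\begin{equation}\label{lin}
\ddot q=-Kq+Bu,
\end{equation}
and it is controllable if and only if the pair $(K,B)$ is. By the \emph{extension} of (\ref{sys}) by $k$ virtual degrees of freedom we mean the system
\begin{equation}\label{ext}
\ddot q=f(q,\dot q)+Y(q)u,\qquad \ddot z=w,\qquad z\in\R^k,
\end{equation}
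with controls $(u,w)$. It is again a mechanical system, with Lagrangian $\mathcal L+\frac12|\dot z|^2$ and with the same degree of underactuation. The variables $z$ exist only inside the controller. A feedback for (\ref{ext}) is thus a dynamic feedback for (\ref{sys}), and it needs no additional actuators.

Our main result is Theorem~\ref{main}. It says that \emph{if (\ref{lin}) is controllable, then the standard method of controlled Lagrangians exponentially stabilizes the extension with $k=s(s+1)/2$}. There is no assumption of symmetry or genericity, and no restriction on $n$ or $m$. Controllability of (\ref{lin}) is also necessary, for exponential stabilization by any $C^1$ feedback.

Dynamic controllers have been considered in energy shaping before. Astolfi and Ortega \cite{AO} have shown that they do not enlarge the scope of IDA-PBC when the energy may be an arbitrary function of the state. Nunna, Sassano and Astolfi \cite{NSA} use them to replace the matching equation by an algebraic one, and they retain a port-Hamiltonian structure under additional conditions. In \cite{Ferguson} the controller states are tied to those of the plant, and the usual matching conditions reappear. We use the extra variables for a different purpose, namely to make an energy quadratic in the velocities.

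In Section~\ref{secmatch} we write the matching conditions in a form which allows arbitrary energy functions that are even in the velocities. In Section~\ref{secstatic} we solve them in that class, by means of a static feedback which makes the system conjugate to a linear oscillator. Section~\ref{secvirtual} contains the main step. We represent the resulting energy as the minimum over $z$ of a family of quadratic energies, and we show that this family solves the matching conditions of the extension exactly. For smooth systems this requires one more argument, which is given in Section~\ref{secsmooth}. In Section~\ref{secstab} we add damping and prove the main theorem. We also show that the region of attraction can be made to contain any compact path of controllable equilibria that starts at the origin. Section~\ref{secex} discusses the multiple pendulum on a cart, and a controllable system for which no controlled Lagrangian can do without a gyroscopic force.

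\section{The matching conditions}\label{secmatch}

We work near the origin, and we shrink neighbourhoods when necessary. All functions are smooth. If the data are analytic, then so is every object that we construct, except in Proposition~\ref{path}. We write $v$ for $\dot q$, and we use subscripts $q,v,p,r,z$ for partial derivatives. A function is of \emph{mechanical type} if it is the sum of a function of the positions and a quadratic form in the velocities, with coefficients that depend on the positions.

A \emph{shaped energy} for (\ref{sys}) is a function $E(q,v)$ with the following properties:
\begin{itemize}
\item $E$ is even in $v$ and has a non-degenerate minimum $E=0$ at the origin;
\item $E$ is a first integral of (\ref{sys}) for some feedback $u=u_0(q,v)$ which is even in $v$ and vanishes at the origin.
\end{itemize}
We call it \emph{mechanical} if $E$ and $u_0$ are of mechanical type.

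\begin{lemma}\label{lagr}
A shaped energy $E$ is the energy of a Lagrangian $L$ with a positive-definite multiplier $g=L_{vv}$. There is a force $G(q,v)$ with $v\cdot G=0$ such that, for $u=u_0+u_1$, the equations (\ref{sys}) are equivalent to
\begin{equation}\label{EL}
\frac{d}{dt}\left(\frac{\partial L}{\partial \dot q}\right)-\frac{\partial L}{\partial q}=G+gYu_1 .
\end{equation}
If $E$ is mechanical, then $L=\frac12 g_{ij}(q)v^iv^j-V(q)$ and $G$ is a quadratic form in $v$.
\end{lemma}

\begin{proof}
Since $E_v(q,0)=0$, the function
\[
L(q,v)=-E(q,0)+\int_0^1\frac{E(q,\tau v)-E(q,0)}{\tau^2}\,d\tau
\]
is as smooth as $E$. An integration by parts gives $v\cdot L_v-L=E$. At $v=0$ we have $g=E_{vv}$, so that $g$ is positive-definite near the origin. Let $\Gamma$ be the vector field of (\ref{sys}) with $u=u_0$, and put $G=\Gamma(L_v)-L_q$. Then $v\cdot G=\Gamma(E)=0$, and
\[
g\,(\ddot q-f-Yu_0)=\frac{d}{dt}L_v-L_q-G ,
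\]
which proves (\ref{EL}). In the mechanical case $L$ and $G$ are of mechanical type, and $v\cdot G=0$ implies $G(q,0)=0$.
\end{proof}

Mechanical shaped energies are therefore precisely what the standard method looks for; compare \cite{Chang14,GSZ}.

We next eliminate the control. Choose an $n\times s$ matrix $X(q)$ such that $(X\ Y)$ is invertible, and introduce quasi-velocities $p\in\R^s$ and $r\in\R^m$ by $v=Xp+Yr$. The system becomes
\[
\dot q=Xp+Yr,\qquad \dot p=P(q,p,r),\qquad \dot r=u+R(q,p,r),
\]
where $P$ and $R$ are of mechanical type and vanish at the origin. A \emph{matching pair} consists of a function $W(q,p)$, even in $p$ and with a non-degenerate minimum $W=0$ at the origin, and an $\R^m$-valued function $\rho(q,p)$, odd in $p$, such that
\begin{equation}\label{match}
W_q\cdot(Xp+Y\rho)+W_p\cdot P(q,p,\rho)=0 .
\end{equation}
The pair is \emph{mechanical} if $W$ is of mechanical type and $\rho$ is linear in $p$. In that case the terms of degree one and three in (\ref{match}) are the potential and the kinetic matching conditions. The second half of the next proof is the usual passivation argument, as in \cite{BIW}.

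\begin{lemma}\label{pair}
The system (\ref{sys}) has a shaped energy if and only if it has a matching pair. The same holds for mechanical shaped energies and mechanical matching pairs.
\end{lemma}

\begin{proof}
Given $E$, let $r=\rho(q,p)$ solve $E_r=0$, and put $W=E(q,p,\rho)$. By uniqueness $\rho$ is odd, so that $W$ is even, and the Hessian of $W$ is a Schur complement of that of $E$. On $r=\rho$ we have $E_q=W_q$, $E_p=W_p$ and $E_r=0$. There the equation $\dot E=0$ is (\ref{match}).

Conversely, let $(W,\rho)$ be given. By (\ref{match}), along any trajectory $\dot W=(r-\rho)\cdot N$, where
\[
N=Y^TW_q+\int_0^1P_r\big(q,p,\rho+\tau(r-\rho)\big)^TW_p\,d\tau .
\]
The feedback $u_0=-R+\rho_q(Xp+Yr)+\rho_pP-N$ is even in $(p,r)$, vanishes at the origin, and gives $\frac{d}{dt}(r-\rho)=-N$. Hence $E=W+\frac12|r-\rho|^2$ is a shaped energy. Both constructions preserve the mechanical type.
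\end{proof}

\section{Shaping the energy by static feedback}\label{secstatic}

If $(K,B)$ is controllable, we may choose $F$ such that $K-BF$ has distinct positive eigenvalues. With $u=Fq$ the system (\ref{lin}) then splits into harmonic oscillators, and the sum of their energies is a shaped energy for (\ref{lin}). We show that every such linear design extends to the nonlinear system.

The idea is to make the equilibrium hyperbolic first, and then to force the system with the linear oscillations. The bounded response is the steady-state map of output regulation theory \cite{IB}. We use this map as a change of coordinates, which defines the feedback at the same time. A similar use of an invariance equation occurs, for asymptotically stable linear targets, in \cite{KK}.

\begin{prop}\label{static}
Let $(K,B)$ be controllable, and let $E_2$ be a quadratic shaped energy for (\ref{lin}), with feedback $Fq$. Then (\ref{sys}) has a shaped energy $E$ with quadratic part $E_2$, for which the closed-loop system is conjugate to $\ddot q=-(K-BF)q$ by a local diffeomorphism of $TQ$.
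\end{prop}

\begin{proof}
Let $\phi_t$ be the flow of $\ddot q=-(K-BF)q$, and let $\bar q_\xi(t)$ be the solution with initial state $\xi\in\R^{2n}$. Denote by $C^j_b$ the Banach space of curves $\R\to\R^n$ whose derivatives up to order $j$ are continuous and bounded. Since $\phi_t$ preserves $E_2$, the map $\xi\mapsto\bar q_\xi$ is a bounded linear map into $C^2_b$.

Choose $F_1$ such that $K-BF_1$ is diagonalizable with negative eigenvalues, and consider the equation
\begin{equation}\label{forced}
\ddot q-f(q,\dot q)-Y(q)\big(F_1q+(F-F_1)\bar q_\xi\big)=0 .
\end{equation}
Its left-hand side is a smooth (or analytic) map from a neighbourhood of $0$ in $C^2_b\times\R^{2n}$ to $C^0_b$. The derivative with respect to $q$ at $0$ is $d^2/dt^2+K-BF_1$. This is an isomorphism, because for $\lambda>0$ the operator $d^2/dt^2-\lambda^2$ is inverted by convolution with $-e^{-\lambda|t|}/(2\lambda)$. By the implicit function theorem, (\ref{forced}) has a unique small solution $q_\xi$ for small $\xi$, which depends smoothly (or analytically) on $\xi$.

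The linearization of (\ref{forced}) is $\ddot q+(K-BF_1)q=B(F-F_1)\bar q_\xi$, and it is solved by $q=\bar q_\xi$. The map
\[
\Theta(\xi)=\big(q_\xi(0),\dot q_\xi(0)\big)
\]
therefore has $D\Theta(0)=I$, and it is a local diffeomorphism. Let $\sigma(q,v)=(q,-v)$. Since (\ref{sys}) is autonomous and $f$ is even in $v$, uniqueness gives $q_{\phi_\tau\xi}(t)=q_\xi(t+\tau)$ and $q_{\sigma\xi}(t)=q_\xi(-t)$. Hence
\[
\Theta(\phi_t\xi)=\big(q_\xi(t),\dot q_\xi(t)\big),\qquad \Theta\circ\sigma=\sigma\circ\Theta .
\]
Let $\kappa(q,v)$ be the position component of $\Theta^{-1}(q,v)$. It is even in $v$, and $\kappa(q_\xi(t),\dot q_\xi(t))=\bar q_\xi(t)$. By (\ref{forced}), the curves $q_\xi$ are then the solutions of (\ref{sys}) with
\[
u_0(q,v)=F_1q+(F-F_1)\kappa(q,v).
\]
So $\Theta$ is the required conjugacy, and we may take $E=E_2\circ\Theta^{-1}$.
\end{proof}

No non-resonance condition on the frequencies is needed. The energy $E$ is in general not quadratic in the velocities, and we turn to this point now.

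\section{Virtual degrees of freedom}\label{secvirtual}

Let $\Sym$ be the space of real symmetric $s\times s$ matrices, with the inner product $\langle z,z'\rangle=\tr(zz')$. Its dimension is $s(s+1)/2$, and it will be the configuration space of the virtual degrees of freedom.

An even function $W$ and an odd map $\rho$ can be written as
\begin{equation}\label{rep}
W(q,p)=\Omega(q,pp^T),\qquad \rho(q,p)=A(q,pp^T)\,p,
\end{equation}
with $\Omega$ and $A$ defined near the origin of $\R^n\times\Sym$. For analytic $W$ one replaces each even monomial in $p$ by a product of entries of $pp^T$. For smooth $W$ one applies Schwarz's theorem \cite{Schwarz} to the reflection $p\mapsto-p$. This theorem says that a smooth invariant of a compact linear group is a smooth function of the generators of the polynomial invariants. The formula for $\rho$ follows from $\rho=\big(\int_0^1\rho_p(q,\tau p)\,d\tau\big)p$, in which the matrix is even.

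We will also need a division lemma. Its point is that the quotient is \emph{linear} in $p$. As usual, a function is flat along a set if it vanishes there with all its derivatives.

\begin{lemma}\label{div}
Let $\mathcal R(q,z,p)$ be an odd polynomial of degree at most three in $p$, whose coefficients are functions of $(q,z)\in\R^n\times\Sym$. Suppose that
\begin{equation}\label{cones}
\mathcal R(q,pp^T,p)=0,\qquad \mathcal R(q,-pp^T,ip)=0
\end{equation}
for all small real $q$ and $p$. Then $\mathcal R=\langle pp^T-z,\,C(q,z)p\rangle$ for some linear maps $C(q,z):\R^s\to\Sym$.
\end{lemma}

\begin{proof}
The expressions of the required form constitute the module $\mathcal M$, over the functions of $(q,z)$, which is generated by the polynomials $(p_\alpha p_\beta-z_{\alpha\beta})p_\gamma$. It contains the differences
\[
d_{\alpha\beta\gamma}=z_{\alpha\beta}p_\gamma-z_{\gamma\beta}p_\alpha .
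\]
Modulo $\mathcal M$ we may replace $p_\alpha p_\beta p_\gamma$ by $z_{\alpha\beta}p_\gamma$. Thus $\mathcal R\equiv b(q,z)\cdot p$, and (\ref{cones}) becomes
\begin{equation}\label{bcones}
b(q,\pm pp^T)\cdot p=0 .
\end{equation}
We show that $b\cdot p$ is a combination of the $d_{\alpha\beta\gamma}$.

Expand $b\cdot p$ in powers of $z$. A monomial $z_{\alpha_1\beta_1}\cdots z_{\alpha_j\beta_j}p_\gamma$ has $2j+1$ indices. If we exchange the index of $p$ with one of the others, the monomial changes by some $d_{\alpha\beta\gamma}$ times a monomial of degree $j-1$ in $z$. Each transposition is a product of at most three such exchanges, so at most $6j$ of them put the indices in non-decreasing order. Under the substitution $z=pp^T$, distinct ordered monomials become distinct monomials in $p$. By (\ref{bcones}), the ordered terms must therefore cancel. This proves the claim for formal power series in $z$. It also proves it in the analytic case, since the factor $6j$ does not affect convergence on a smaller polydisc.

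In the smooth case we use Borel's lemma to subtract a combination of the $d_{\alpha\beta\gamma}$, after which $b$ is flat along $z=0$. This preserves (\ref{bcones}). Cover $\Sym\setminus\{0\}$ by finitely many cones of the form $|z_{11}|>\delta|z|$, each in a suitable orthonormal basis of $\R^s$; the span of the $d_{\alpha\beta\gamma}$ does not depend on the basis. On such a cone we have, modulo the $d_{\alpha\beta\gamma}$,
\[
p_\gamma\equiv\frac{z_{1\gamma}}{z_{11}}\,p_1,\qquad t_{\alpha\beta}\,p_1\equiv0,\qquad\text{where}\quad t_{\alpha\beta}=z_{\alpha\beta}-\frac{z_{1\alpha}z_{1\beta}}{z_{11}} .
\]
Hence $b\cdot p\equiv\tilde b\,p_1$, with $\tilde b=\sum b_\gamma z_{1\gamma}/z_{11}$. The $z_{1\gamma}$ and the $t_{\alpha\beta}$ with $2\le\alpha\le\beta$ are coordinates on $\{z_{11}\ne0\}$. The set $t=0$ consists of the matrices $\pm pp^T$ with $p_1\neq0$, and there $\tilde b=0$ by (\ref{bcones}). Integration along the segment from $0$ to $t$ gives $\tilde b=\sum t_{\alpha\beta}\tilde b_{\alpha\beta}$, and so $b\cdot p\equiv0$ on the cone.

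Along these segments $|z|$ changes only by a bounded factor. All derivatives of the coefficients that we have obtained are therefore $O(|z|^N)$ on the cone, for every $N$. A partition of unity which is homogeneous of degree zero combines them into smooth coefficients near $z=0$.
\end{proof}

The following proposition does not assume controllability.

\begin{prop}\label{virtual}
The following statements are equivalent:
\begin{enumerate}
\item the system (\ref{sys}) has a shaped energy;
\item its extension with $k=s(s+1)/2$ has a mechanical shaped energy;
\item some extension of it has a shaped energy.
\end{enumerate}
\end{prop}

\begin{proof}
In the extension the actuated quasi-velocities are $(r,\dot z)$, and $P$ is unchanged. A matching pair for it consists of $\hat W(q,z,p)$ and $(\hat\rho,\hat\zeta)(q,z,p)$, subject to
\begin{equation}\label{matchext}
\hat W_q\cdot(Xp+Y\hat\rho)+\hat W_p\cdot P(q,p,\hat\rho)+\hat W_z\cdot\hat\zeta=0 .
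\end{equation}
It is clear that (ii) implies (iii). If (iii) holds, solve $\hat W_z=0$ for $z$. The solution is an even function of $p$, and its substitution in $\hat W$ and $\hat\rho$ gives a matching pair for (\ref{sys}). This proves (i), in the spirit of \cite{AO}.

Assume now (i), and write a matching pair $(W,\rho)$ in the form (\ref{rep}). After a constant linear change of $p$ we have $W_{pp}(0)=I$, that is, $\Omega_z(0)=\frac12I$.

\emph{Step 1: we may assume that $\Omega_{zz}(0)$ is negative-definite.} Replace $\Omega$ by
\[
\Omega-4\lambda\,\Omega^2+\lambda\big((\tr z)^2-\tr z^2\big).
\]
The last term vanishes for $z=pp^T$. So $W$ is replaced by $W-4\lambda W^2$, which has the same Hessian at the origin and satisfies (\ref{match}) with the same $\rho$. The quadratic form $\Omega_{zz}(0)(z,z)$ changes by
\[
-2\lambda(\tr z)^2+2\lambda\big((\tr z)^2-\tr z^2\big)=-2\lambda|z|^2 ,
\]
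and it is enough to take $\lambda$ large.

\emph{Step 2: the new energy.} We replace the concave function $\Omega(q,\cdot)$ by its tangent plane at $z$:
\begin{equation}\label{What}
\hat W(q,z,p)=\Omega(q,z)+\big\langle\Omega_z(q,z),\,pp^T-z\big\rangle,\qquad \hat\rho(q,z,p)=A(q,z)p .
\end{equation}
The function $\hat W$ is of mechanical type, and $\hat\rho$ is linear in $p$. The quadratic part of $\hat W$ at the origin is
\[
\tfrac12W_{qq}(0)(q,q)-\tfrac12\Omega_{zz}(0)(z,z)+\tfrac12|p|^2,
\]
which is positive-definite. Moreover,
\begin{equation}\label{Wz}
\hat W_z=\Omega_{zz}(q,z)\,(pp^T-z).
\end{equation}

\emph{Step 3: the defect.} The expression
\[
\mathcal R(q,z,p)=\hat W_q\cdot(Xp+Y\hat\rho)+\hat W_p\cdot P(q,p,\hat\rho)
\]
is an odd polynomial of degree at most three in $p$. At $z=pp^T$ we have $\hat W_q=\Omega_q=W_q$, $\hat W_p=2\Omega_zp=W_p$ and $\hat\rho=\rho$. The first condition in (\ref{cones}) is thus equation (\ref{match}). In the analytic case the second one follows by analytic continuation. In the smooth case, Lemma~\ref{wick} below shows that it holds after a correction of $\Omega$ which affects neither Steps 1 and 2 nor the first condition.

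\emph{Step 4: the virtual velocities.} By Lemma~\ref{div}, $\mathcal R=\langle pp^T-z,Cp\rangle$. Put
\[
\hat\zeta=-\Omega_{zz}(q,z)^{-1}C(q,z)p .
\]
This is linear in $p$, and (\ref{Wz}) gives $\hat W_z\cdot\hat\zeta=-\mathcal R$, which is (\ref{matchext}). We have found a mechanical matching pair for the extension, and (ii) follows from Lemma~\ref{pair}.
\end{proof}

Remark that (\ref{matchext}) holds for all small $(q,z)$ and for all $p$. The controller does not have to be initialized on the set $z=pp^T$.

\section{The smooth case}\label{secsmooth}

The second condition in (\ref{cones}) is a conservation law for imaginary velocities. These turn the oscillations of the closed-loop system into hyperbolic motions, and we can therefore use a variant of Sternberg's method \cite{Sternberg}.

\begin{lemma}\label{cohom}
Let $Z$ be a smooth vector field near the origin of $\R^m\times\R^s\times\R^s$, with coordinates $(x,y,p)$. Put $\eta=(y,p)$ and $\ell=y\cdot p$, and suppose that $|Z|\le C|\eta|$ and $Z(\ell)\ge c|\eta|^2$, with $c>0$. If $\varepsilon$ is smooth and flat along $p=0$, then $Z(\psi)=\varepsilon$ has a smooth solution near the origin which is flat along $p=0$.
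\end{lemma}

\begin{proof}
Call a function on a part of $\{\eta\ne0\}$ \emph{negligible} if each of its derivatives is $O(|\eta|^N)$ for every $N$. A negligible function on all of $\{\eta\ne0\}$ extends to a smooth function which is flat along $\eta=0$. The function $\varepsilon$ is negligible.

Let $\phi_t$ be the flow of $Z$, and put $\vartheta=\ell/|\eta|^2$. Since $Z(|\eta|^2)=O(|\eta|^2)$, there is a $\delta\in(0,\frac12)$ such that $Z(\vartheta)\ge c/2$ where $|\vartheta|\le\delta$. All pieces of trajectories that we use have length $O(|\eta|)$, so they stay in the domain if they start close to the origin.

On the cone $|\vartheta|<\delta$ define
\[
\psi_0(\xi)=\int_{\tau(\xi)}^0\varepsilon(\phi_t\xi)\,dt,\qquad\text{where}\quad\vartheta(\phi_{\tau(\xi)}\xi)=0 .
\]
Then $Z(\psi_0)=\varepsilon$. As $|\tau|\le2\delta/c$, the norm $|\eta|$ changes along the way by a bounded factor. By implicit differentiation, the derivatives of $\tau$ are bounded by powers of $1/|\eta|$. Hence $\psi_0$ is negligible. The points with $p=0$ and $y\ne0$ lie on the hypersurface $\vartheta=0$, which is transversal to $Z$ and on which $\psi_0$ vanishes. Since $\varepsilon$ is flat at these points, so is $\psi_0$.

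Let $\chi$ be a cut-off function with support in $(-\delta,\delta)$, equal to one on $[-\delta/2,\delta/2]$. Then
\[
\varepsilon-Z\big(\chi(\vartheta)\psi_0\big)=\varepsilon_++\varepsilon_-,
\]
where $\varepsilon_\pm$ is negligible and vanishes unless $\pm\vartheta>\delta/2$.

For $\vartheta(\xi)>\delta/4$, let $T(\xi)\in[-\infty,0)$ be the time at which the backward trajectory first reaches $\vartheta=\delta/4$. Put
\[
\psi_+(\xi)=\int_{T(\xi)}^0\varepsilon_+(\phi_t\xi)\,dt .
\]
For $T<t\le0$ the functions $\ell$ and $|\eta|^2$ are comparable, and $Z(\ell)\ge c\ell$. It follows that $|\eta(\phi_t\xi)|\le C'e^{ct/2}|\eta(\xi)|$. The derivatives of $\phi_t$ of any fixed order grow at most exponentially in $|t|$. Every derivative of the integrand is therefore $O(e^{t}|\eta(\xi)|^N)$, for every $N$. There are no boundary terms: when $T$ is finite, the crossing is transversal and the integrand vanishes near $t=T$.

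So $\psi_+$ is smooth and negligible, and $Z(\psi_+)=\varepsilon_+$. It vanishes for $\vartheta\le\delta/2$, and we extend it by zero. Reversing time and the sign of $\ell$, we find $\psi_-$ in the same way. The function $\psi=\chi(\vartheta)\psi_0+\psi_++\psi_-$ has the required properties.
\end{proof}

\begin{lemma}\label{wick}
In Step 3 of the proof of Proposition~\ref{virtual}, there is a smooth function $\Psi(q,z)$, flat along $z=0$ and zero for $z=pp^T$, such that (\ref{cones}) holds after $\Omega$ is replaced by $\Omega-\Psi$.
\end{lemma}

\begin{proof}
Write $P=P_0(q)+P_2(q,p,r)$, with $P_2$ quadratic in $(p,r)$. Put $W^-=\Omega(q,-pp^T)$ and $\rho^-=A(q,-pp^T)p$, and let $Z$ be the vector field
\[
\dot q=Xp+Y\rho^-,\qquad \dot p=-P_0(q)+P_2(q,p,\rho^-).
\]
At the point $(q,-pp^T,ip)$ we have $\hat W_q=W^-_q$, $\hat W_p=-iW^-_p$ and $\hat\rho=i\rho^-$. Hence
\begin{equation}\label{imag}
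\mathcal R(q,-pp^T,ip)=i\,Z(W^-).
\end{equation}
The Taylor series in $p$ of the left-hand side arises from that of $\mathcal R(q,pp^T,p)=0$ by the substitution $p\mapsto ip$. So $\varepsilon=Z(W^-)$ is flat along $p=0$. It is also odd in $p$.

Let $S=W_{qq}(0)$ and $J=X(0)+Y(0)A(0)$. The matrix $S$ is positive-definite, and $J$ is injective. The quadratic terms of (\ref{match}) give $DP_0(0)=-J^TS$. The components of $y=-P_0(q)$ are therefore part of a coordinate system $(x,y)$ on $Q$. Near the origin,
\[
Z(y)=J^TSJ\,p+o(|p|),\qquad Z(p)=y+O(|p|^2),
\]
and the hypotheses of Lemma~\ref{cohom} follow. We obtain a solution of $Z(\psi)=\varepsilon$ which is flat along $p=0$. The reflection $p\mapsto-p$ changes the sign of both $Z$ and $\varepsilon$, so we may replace $\psi$ by its even part.

On a conic neighbourhood of $\{-pp^T:p\ne0\}$ in $\Sym$, the least eigenvalue $\lambda(z)$ is simple and negative. Let $\pi(z)$ be a corresponding eigenvector with $|\pi|^2=-\lambda$; it is defined up to sign. Let $\beta(z)$ be a cut-off function, homogeneous of degree zero, which is supported in this neighbourhood and equal to one on the matrices $-pp^T$. Put $\Psi(q,z)=\beta(z)\,\psi(q,\pi(z))$.

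This is well defined, because $\psi$ is even. It is smooth and flat along $z=0$, because $\psi$ is flat along $p=0$, and it vanishes for $z=pp^T$. The replacement of $\Omega$ by $\Omega-\Psi$ leaves $W$ and $Z$ unchanged, and it changes $W^-$ into $W^--\psi$. The right-hand side of (\ref{imag}) then vanishes.
\end{proof}

\section{Exponential stability}\label{secstab}

It remains to add damping. In (\ref{EL}) we take
\begin{equation}\label{damp}
u_1=-Y^TE_v=-Y^Tgv,
\end{equation}
so that $\dot E=-|Y^Tgv|^2$. In the mechanical case the force $gYu_1$ derives from the dissipation function $D=-\frac12|Y^Tgv|^2$. The next lemma is standard.

\begin{lemma}\label{expo}
If $(K,B)$ is controllable and $E$ is a shaped energy, then the feedback $u_0+u_1$ makes the origin exponentially stable.
\end{lemma}

\begin{proof}
Write the linearization of the system with $u=u_0+u_1$ as $\dot\xi=\mathcal A\xi+\mathcal Bu_1$, and let $H$ be the Hessian of $E$ at the origin. The pair $(\mathcal A,\mathcal B)$ is controllable, $H\mathcal A+\mathcal A^TH=0$, and (\ref{damp}) linearizes to $u_1=-\mathcal B^TH\xi$. Along the linear closed-loop system, $\frac12\xi^TH\xi$ has derivative $-|\mathcal B^TH\xi|^2$. If this vanishes identically on a solution, then $\mathcal B^Te^{-t\mathcal A^T}H\xi(0)=0$ for all $t$, and $\xi(0)=0$ by controllability. By LaSalle's principle the linearization is asymptotically stable.
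\end{proof}

\begin{thm}\label{main}
For a smooth mechanical system (\ref{sys}), with any degree of underactuation $s$, the following statements are equivalent:
\begin{enumerate}
\item the linearization (\ref{lin}) is controllable;
\item some static or dynamic $C^1$ feedback makes the origin locally exponentially stable;
\item some static feedback makes the origin locally exponentially stable and puts the system in the form (\ref{EL}), (\ref{damp}), with a Lagrangian whose multiplier is positive-definite and whose energy has a non-degenerate minimum at the origin;
\item some feedback for the extension by $s(s+1)/2$ virtual degrees of freedom makes the origin locally exponentially stable and puts the extension in the form
\[
\frac{d}{dt}\left(\frac{\partial L}{\partial\dot{\hat q}}\right)-\frac{\partial L}{\partial\hat q}=G+\frac{\partial D}{\partial\dot{\hat q}},\qquad L=\tfrac12g_{ij}(\hat q)\dot{\hat q}^i\dot{\hat q}^j-V(\hat q),\qquad \hat q=(q,z).
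\]
Here $g$ is positive-definite, $V$ has a non-degenerate minimum at the origin, $G$ is quadratic in the velocities with $\dot{\hat q}\cdot G=0$, and $D\le0$ is quadratic in the velocities.
\end{enumerate}
The feedback laws in (iii) and (iv) can be taken to be smooth, and analytic if the system is analytic.
\end{thm}

\begin{proof}
Assume (i). Proposition~\ref{static} provides a shaped energy, and Lemmas~\ref{lagr} and~\ref{expo} give (iii). By Proposition~\ref{virtual} the extension has a mechanical shaped energy. Its linearization is controllable as well, and the same two lemmas give (iv). Each of (iii) and (iv) implies (ii).

Assume (ii). The linearization of the closed-loop system is then asymptotically stable \cite[Chapter 4]{Khalil}. If $(K,B)$ were not controllable, there would be a complex row vector $e\ne0$ with $eK=\lambda e$ and $eB=0$. The function $a=eq$ would satisfy $\ddot a=-\lambda a$ along that linearization. The characteristic roots of this equation are opposite, so not all of its solutions tend to zero. This is a contradiction.
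\end{proof}

Further virtual degrees of freedom can be used to enlarge the region of attraction. Call a configuration a \emph{controllable equilibrium} if it is an equilibrium for some constant control, and if the linearization there is controllable.

\begin{prop}\label{path}
Let $\gamma:\R^d\to Q$ be a smooth family of controllable equilibria with $\gamma(0)=0$, and let $M>0$. The extension by variables $(z,\mu)\in\Sym\times\R^d$ has a smooth feedback as in Theorem~\ref{main}(iv) with the following property. A compact sublevel set of the energy lies in the region of attraction, and it contains in its interior all states of rest $(q,z,\mu)=(\gamma(\mu),0,\mu)$ with $|\mu|\le M$.
\end{prop}

\begin{proof}
We carry out the previous construction at $\gamma(\mu)$, with $\mu$ as a parameter. Let $(K,B)(\mu)$ be the linearization there. For either sign, consider the pairs $(\Sigma,\tilde F)$ for which both $\Sigma$ and $\pm(K\Sigma-B\tilde F)$ are symmetric and positive-definite. They form a convex set.

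Smooth choices of such pairs exist locally in $\mu$. Indeed, take $F$ such that $\pm(K-BF)$ has distinct positive eigenvalues, let $U$ be a matrix of eigenvectors, and put $\Sigma=UU^T$ and $\tilde F=F\Sigma$. By convexity, a partition of unity gives smooth global choices. For the plus sign we obtain $F=\tilde F\Sigma^{-1}$ and
\[
E_2=\tfrac12v^T(K\Sigma-B\tilde F)^{-1}v+\tfrac12q^T\Sigma^{-1}q ,
\]
with $q$ measured from $\gamma(\mu)$. For the minus sign, $\tilde F\Sigma^{-1}$ can serve as $F_1$. The complement $X$ can be chosen smoothly in $\mu$, since vector bundles over $\R^d$ are trivial.

The implicit function theorems that we have used are uniform for $\mu$ in a compact set, and so is the constant $\lambda$ of Step 1. In (\ref{rep}) and in Lemmas~\ref{div} and~\ref{cohom} we regard $\mu$ as an additional position variable, with $Z(\mu)=0$. These problems are linear and contain no derivatives with respect to $\mu$, so their local solutions can be glued by a partition of unity in $\mu$.

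We obtain, for $|\mu|<M+2$, a smooth family of mechanical shaped energies $E^\mu$ and feedback laws for the variables $(q,z)$, with minimum zero at $(\gamma(\mu),0)$. By Lemma~\ref{expo} and compactness there is an $e>0$ with the following property. For $|\mu|\le M+1$ the set $\{E^\mu\le e\}$, taken near this minimum, is compact and lies in the region of attraction of the damped system with $\mu$ frozen.

Now let $\mu$ move, and put
\[
\mathcal E=E^\mu+\tfrac12|\dot\mu|^2+\frac{e\,|\mu|^2}{(M+1)^2},\qquad \ddot\mu=-\frac{\partial\mathcal E}{\partial\mu}.
\]
Then $\mathcal E$ is a mechanical shaped energy for the variables $(q,z,\mu)$. The set $\{\mathcal E\le e\}$ is compact, and it contains the given states of rest in its interior.

Add the damping (\ref{damp}), and consider a solution in this set along which $\dot{\mathcal E}=0$. It has $\dot\mu=0$. It therefore solves a frozen damped system with constant energy, so that $E^\mu=0$. As $E^\mu$ is non-negative in all variables, $\partial E^\mu/\partial\mu=0$ at such a point, and $\ddot\mu=0$ gives $\mu=0$. LaSalle's principle and Lemma~\ref{expo} complete the proof.
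\end{proof}

\section{Examples}\label{secex}

\subsection{The multiple pendulum on a cart}

{\bf Definition of the system.} A cart of mass $m_0$ carries a planar chain of $N$ massless rods of lengths $l_i$, with point masses $m_i$ at their ends. The only control is a horizontal force on the cart, so that $m=1$ and $s=N$. We consider any of the $2^N$ equilibria in which all rods are vertical. Near it, the horizontal positions $x_0,\dots,x_N$ of the cart and the masses are coordinates. The quadratic part of the Lagrangian is
\[
\frac12\sum_{i=0}^Nm_i\dot x_i^2+\frac12\sum_{i=1}^N\kappa_i(x_i-x_{i-1})^2,\qquad \kappa_i=\pm\frac{g_0\,(m_i+\dots+m_N)}{l_i},
\]
where $g_0$ is the gravitational acceleration, and the plus sign belongs to the rods that point upwards.

{\bf Stabilization.} The matrix $K$ is tridiagonal with non-zero entries next to the diagonal, and $B$ is a multiple of the first basis vector. The pair is therefore controllable. By Theorem~\ref{main}, each of these equilibria can be exponentially stabilized by an analytic controlled Lagrangian of mechanical type, for every $N$ and for all values of the parameters. Three virtual degrees of freedom suffice for the double pendulum, and six for the triple pendulum.

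\subsection{A system which needs a gyroscopic force}

In \cite{FM} the closed-loop system, before damping is added, is variational in the strict sense that $G=0$. We show that this cannot be achieved in Theorem~\ref{main}, even if both the extension and the Lagrangian are arbitrary.

{\bf Definition of the system.} Take $\mathcal L=\frac12(\dot x^2+\dot y_1^2+\dot y_2^2+\dot y_3^2)-\mathcal V$, with a control force along $dx$ and
\[
\mathcal V=xy_3+y_3y_2+y_2y_1-\tfrac12y_1^2+y_1y_2y_3 .
\]
In the order $(x,y_3,y_2,y_1)$ the matrix $K$ is again tridiagonal with non-zero entries next to the diagonal. The system is thus linearly controllable, and Theorem~\ref{main} applies.

\begin{prop}
No smooth feedback turns an extension of this system into the Euler--Lagrange equations of a regular autonomous Lagrangian whose energy has a non-degenerate minimum at the origin.
\end{prop}

\begin{proof}
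Suppose that one does, with energy $E$. The Legendre transformation provides a non-degenerate Poisson bracket for which the position variables commute. The closed-loop vector field $\Gamma=\{\cdot,E\}$ is a derivation of this bracket. Its linearization at the origin is invertible, so every first integral has zero differential there.

Put $v_\alpha=\dot y_\alpha$, $\mathcal V_\alpha=\partial\mathcal V/\partial y_\alpha$ and $h_{\alpha\beta}=\{y_\alpha,v_\beta\}$. Whatever the feedback is, $\Gamma(v_\alpha)=-\mathcal V_\alpha$. Applying $\Gamma$ to $\{y_\alpha,y_\beta\}=0$, we see that $h$ is symmetric. Next, $\Gamma(h_{\alpha\beta})=\{v_\alpha,v_\beta\}$. One side is symmetric and the other is skew-symmetric, so both vanish. In particular, $dh_{\alpha\beta}=0$ at the origin.

From $\Gamma\{v_1,v_2\}=0$ we get $\{\mathcal V_1,v_2\}=\{\mathcal V_2,v_1\}$, that is,
\[
-h_{12}+(1+y_3)(h_{22}-h_{11})+y_2h_{23}-(1+y_1)h_{13}=0 .
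\]
Differentiation with respect to $y_3$ and $y_1$ gives $h_{22}=h_{11}$ and $h_{13}=0$ at the origin. The identity itself then gives $h_{12}=0$ there.

For any function $a$, the value of $\{a,\Gamma(a)\}$ at the origin is the Hessian of $E$, evaluated on the Hamiltonian vector field of $a$. It is therefore positive if $da\ne0$. But at the origin
\[
\{y_1,\Gamma(y_1)\}=h_{11},\qquad \{v_1,\Gamma(v_1)\}=-h_{11}+h_{12}=-h_{11},
\]
which is a contradiction.
\end{proof}

\section{Conclusions and future directions}

For a mechanical system without friction, linear controllability is the only condition for local exponential stabilization by energy shaping, provided that we accept either of the following:
\begin{itemize}
\item a kinetic energy which is not quadratic in the velocities;
\item a controller with $s(s+1)/2$ virtual degrees of freedom.
\end{itemize}
The first design is obtained from the bounded solutions of a forced ordinary differential equation. The second is derived from the first by the formula (\ref{What}) and a division, together with the correction of Section~\ref{secsmooth} if the system is not analytic.

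We have not determined the least number of virtual degrees of freedom that is needed. For $s=1$ none is required \cite{Chang10}, and Proposition~\ref{virtual} shows that more than $s(s+1)/2$ never help locally. It would be interesting to know whether a number that is linear in $s$ always suffices.

Apart from Proposition~\ref{path}, our results are local, and we have no description of the largest region of attraction that energy shaping can achieve. We have also left open the question of Lyapunov stabilization when the linearization has uncontrollable oscillatory modes. By Proposition~\ref{virtual}, that question is the same for the two kinds of design. Finally, friction in the unactuated directions destroys the time-reversal symmetry on which Sections~\ref{secstatic} and~\ref{secvirtual} rely, and it will require a different argument.

\end{document}
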